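# Mixing and the gluing orbit property do not imply specification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antunes, Carvalho, Cordeiro and Cueto asked whether every topologically mixing homeomorphism with the gluing orbit property has the specification property. We show that the answer is no, even for a finite-entropy homeomorphism of a one-dimensional continuum whose orbit segments can always be glued periodically using two consecutive gap values. The induced hyperspace map also has the gluing orbit property without specification. In the other direction, gluing and weak mixing always give specification for each fixed number of segments. They give full specification for continuum-wise expansive homeomorphisms. For expansive homeomorphisms, total transitivity can replace weak mixing.

## 1. Introduction

Let $f$ be a homeomorphism of a compact metric space $(X,d)$. A *segment* is a pair $(x,\ell)$ with $x\in X$ and $\ell\ge1$. Given segments $(x^1,\ell_1),\dots,(x^k,\ell_k)$ and integer *gaps* $g_1,\dots,g_k\ge0$, put
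$$s_1=0,\qquad s_{j+1}=s_j+\ell_j+g_j .$$
A point $z$ *$\varepsilon$-traces* the segments with these gaps if
$$d(f^{s_j+i}z,f^ix^j)\le\varepsilon\qquad(1\le j\le k,\ 0\le i<\ell_j).$$
It does so *periodically* if also $f^{s_{k+1}}z=z$. We consider three properties.

- **Gluing orbit property.** For each $\varepsilon>0$ there is $M$ such that every finite list of segments can be $\varepsilon$-traced with *some* gaps $g_j\le M$.
- **$k$-specification.** For each $\varepsilon>0$ there is $N$ such that any $k$ segments can be $\varepsilon$-traced with *any* gaps $g_j\ge N$.
- **Specification.** The map has $k$-specification for all $k$, with $N$ independent of $k$.

Transitivity, weak mixing and mixing are meant topologically. The map $f$ is *totally transitive* if all its positive powers are transitive.

### The question and previous results

Specification goes back to Bowen [7]. The gluing orbit property appeared in [18, 10, 6]. Specification implies both gluing and mixing. Irrational rotations, and irreducible shifts of finite type with period greater than one, have gluing without specification, but they are not mixing. Antunes, Carvalho, Cordeiro and Cueto [1, Question 1] asked:

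> Do topologically mixing homeomorphisms with gluing-orbit also satisfy the specification property?

Bomfim and Varandas [6, Question 1] had posed a related question for $C^1$ diffeomorphisms. We do not address that smooth version.

The known partial answers are positive.

- For subshifts the answer is yes (Jung [13]), by a synchronizing-word argument that goes back to Bertrand [4].
- Mixing implies specification for systems with shadowing (see [15]) and for interval maps (Blokh [5]).
- Tracing of two segments can be iterated when the errors contract geometrically. See Climenhaga and Thompson [11, §5].

Let $2^f$ be the induced map on the nonempty compact subsets of $X$, with the Hausdorff metric. Specification passes between $f$ and $2^f$ (Bauer and Sigmund [3]). It is proved in [1] that gluing for $2^f$ forces $f$ to be mixing. Whether gluing and specification are equivalent for $2^f$ is left open there.

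### New results

**Theorem A.** *There is a homeomorphism $f$ of the Lelek fan $X$, with $h_{\rm top}(f)\le\log12$, that has the following properties.*

1. *For each $\varepsilon>0$ there is $N$ such that every finite list of segments is periodically $\varepsilon$-traced with gaps in $\{N,N+1\}$. The gaps depend only on $\varepsilon$ and the lengths of the segments.*
2. *For every $k$, the map $f$ has $k$-specification with periodic tracing. In particular, $f$ is mixing.*
3. *The map $f$ does not have specification, even for segments of length one and without periodic tracing.*

By (3), the example also fails the weak forms of specification in which the required gap may depend on the length of the adjacent segments.

**Corollary B.** *For this $f$, the map $2^f$ has the gluing orbit property but not specification.*

The next two theorems show how much of the expected implication is true.

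**Theorem C.** *For a homeomorphism with the gluing orbit property, the following are equivalent: weak mixing; mixing; $k$-specification for every $k$.*

Following Kato [14], $f$ is *continuum-wise expansive* if there is $c>0$ such that every continuum $C$ with $\operatorname{diam}f^iC\le c$ for all $i\in\mathbb Z$ is a single point. This class contains all expansive homeomorphisms and all homeomorphisms of zero-dimensional spaces.

**Theorem D.**

1. *A continuum-wise expansive homeomorphism has specification if and only if it has the gluing orbit property and is weakly mixing.*
2. *An expansive homeomorphism has specification if and only if it has the gluing orbit property and is totally transitive.*

The Lelek fan is one-dimensional, so the example has the least possible dimension.

### Method

Our counterexample has a parallel in Sun's treatment of variable gaps in his classification of zero-entropy systems with the gluing orbit property [17]. He regards the timing of a glued orbit as symbolic data: binary choices of length write information into the orbit [17, §3.2], and the gap sequences form a subshift [17, §4.1]. In Section 2 we use binary choices of gap to steer the starting times through every residue class of every modulus, which a constant gap cannot do for segments of equal length. We then build a space in which such steering is necessary.

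Sun also freezes a bounded gap by the pigeonhole principle while the segment lengths tend to infinity [17, §3.3]. In Section 3 we combine this with Baire's theorem to obtain a substitute for a synchronizing word.

Realizing the Lelek fan by sequences with prescribed successive ratios is an idea taken from Banič, Erceg and Kennedy [2].

## 2. The counterexample

### 2.1. The space

Let $\zeta=e^{2\pi i/3}$ and $Q=\{1,\zeta,\zeta^2\}$, and let
$$Y=\{tc:0\le t\le1,\ c\in Q\}\subset\mathbb C .$$
A nonzero $u\in Y$ has *colour* $u/|u|$ and *height* $\log_2|u|$. It is *blank* if its colour is $1$, and *marked* otherwise. On $Y^{\mathbb Z}$ we use the left shift $\sigma$ and the metric
$$d(x,y)=\sup_i2^{-|i|}|x_i-y_i|.$$

Let $D=\{0\}\cup\{\pm2^{-m}:m\ge0\}$. We call its elements *steps*, and say that $\pm2^{-m}$ has *level* $m$. Let $\Omega\subset D^{\mathbb Z}$ consist of the sequences obeying the *waiting rule*:
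$$e_i=\pm2^{-m}\quad\Longrightarrow\quad e_{i+1}=\dots=e_{i+m}=0 .$$
The nonzero elements of $D$ are isolated, so $\Omega$ is compact. It is also zero-dimensional.

A word is *cube-free* if it has no subword $www$ with $w$ nonempty. An *$n$-run* of $x\in Y^{\mathbb Z}$ is a nonempty finite arithmetic progression $R$ of difference $n$ such that all $x_i$ with $i\in R$ are marked and their colours, read in order, form a cube-free word.

Let $X$ be the set of $x\in Y^{\mathbb Z}$ satisfying the following two conditions.

**(X1)** There is $e\in\Omega$ with $|x_{i+1}|=2^{e_i}|x_i|$ for all $i$.

**(X2)** For every $n\ge1$ and every $n$-run $R$ of $x$,
$$\min_{i\in R}|x_i|\le|R|^{-1/n^2}.$$

Condition (X1) is closed because $\Omega$ is compact. A violation of (X2) is a strict inequality involving finitely many nonzero coordinates, so it persists under small perturbations. Hence $X$ is compact. It is shift-invariant, and we put $f=\sigma|_X$.

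Note that $tX\subset X$ for $0\le t\le1$. If $x\in X\setminus\{0\}$, then all coordinates of $x$ are nonzero, and $x$ determines its step sequence $e(x)$.

Condition (X2) is the obstruction to specification. Condition (X1) keeps the dimension and the entropy finite.

### 2.2. Proof of Theorem A(3)

Let $c_1c_2\cdots$ be an infinite cube-free word over $\{\zeta,\zeta^2\}$, such as the Thue–Morse word [16, Chapter 2]. Define $x^j$ by $x^j_0=c_j$ and $x^j_i=1$ for $i\ne0$. All its runs have one element, so $x^j\in X$.

Suppose that $z\in X$ $\frac12$-traces $(x^1,1),\dots,(x^k,1)$ with all gaps equal to $n-1$. Then $|z_{(j-1)n}-c_j|\le\frac12$. The point $c_j$ has distance $1$ from the other two legs of $Y$. Therefore $z_{(j-1)n}$ has colour $c_j$ and modulus at least $\frac12$.

So $\{0,n,\dots,(k-1)n\}$ is an $n$-run of $z$. By (X2), $\frac12\le k^{-1/n^2}$, that is, $k\le2^{n^2}$. No constant gap works for all $k$. ∎

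### 2.3. Choosing the gaps

Put $K_n=2(n!)^2$.

**Lemma 1.** *For any integers $a_1,\dots,a_{k-1}$ there are bits $b_j\in\{0,1\}$ such that the sequence $s_1=0$, $s_{j+1}=s_j+a_j+b_j$ has the following property. For every $n\ge1$, any $K_n$ consecutive terms represent all residues modulo $n$.*

*Proof.* Call a string consisting of one integer *$1$-good*. For $n\ge2$, call a string *$n$-good* if it represents all residues modulo $n$ and is a concatenation of $n^2$ strings that are $(n-1)$-good. An $n$-good string has $(n!)^2$ terms. It remains $n$-good when a constant is added to all its terms.

We show by induction that when $k=(n!)^2$, the bits can be chosen to make $s_1,\dots,s_k$ an $n$-good string. This is trivial for $n=1$.

For $n\ge2$, split the indices into $n^2$ consecutive groups of equal size. Choose the bits inside each group to make it $(n-1)$-good. The bits between groups remain free, and changing them only translates whole groups.

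Let $q_0,\dots,q_{n^2-1}$ be the first terms of the groups. For $1\le r\le n-1$ there are $n$ free bits between $q_{(r-1)n}$ and $q_{rn}$, and their sum can be any of $0,\dots,n$. Choose them successively so that $q_{rn}\equiv q_0+r\pmod n$. The resulting string is $n$-good.

For general $k$, extend the list $(a_j)$ arbitrarily so that the sequence has $(m!)^2\ge k$ terms, and make it $m$-good. For $n\le m$ it is a concatenation of $n$-good strings, and any $K_n$ consecutive terms contain one of them. For $n>m$ there is nothing to prove. ∎

A *timetable* consists of lengths $\ell_1,\dots,\ell_k\ge1$ and gaps $g_1,\dots,g_k\ge1$. Define $s_j$ as in Section 1 and put $P=s_{k+1}$. Extend the indexing to $j\in\mathbb Z$ by $\ell_{j+k}=\ell_j$ and $s_{j+k}=s_j+P$. Let
$$I_j=\{s_j,\dots,s_j+\ell_j-1\}.$$

Let $B$ be a function from the positive integers to $[1,\infty)$. Call the timetable *$B$-broken* if, for every $n$, each arithmetic progression of difference $n$ that has fewer than $3P$ terms and lies in $\bigcup_jI_j$ meets at most $B(n)$ of the intervals $I_j$.

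**Lemma 2.**

(a) *Every timetable with $k$ lengths is $B_k$-broken, where $B_k(n)=3nk+1$.*

(b) *For every $N\ge1$ and every finite list of lengths, some choice of gaps in $\{N,N+1\}$ gives a $B_*$-broken timetable, where $B_*(n)=3nK_n+1$.*

*Proof.* (a) The progression has diameter less than $3nP$. If $j'\ge j+3nk+1$, the distance between $I_j$ and $I_{j'}$ exceeds $3nP$.

(b) Apply Lemma 1 with $a_j=\ell_j+N$. Put $g_j=N+b_j$ for $j<k$, and $g_k=N$. Fix $n$. If $k<K_n$, the bound follows from (a).

Suppose $k\ge K_n$. Any $2K_n$ consecutive indices contain $K_n$ consecutive indices from a single period $\{qk+1,\dots,qk+k\}$. So the corresponding numbers $s_i-1$ represent all residues modulo $n$. These numbers lie outside $\bigcup_jI_j$.

If a progression of difference $n$ met both $I_j$ and $I_{j'}$ with $j'\ge j+2K_n$, it would therefore contain one of $s_{j+1}-1,\dots,s_{j'}-1$. Hence a progression contained in $\bigcup_jI_j$ meets at most $2K_n\le B_*(n)$ intervals. ∎

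### 2.4. Concatenating words

A *word of $X$* is a finite block of consecutive coordinates of a point of $X$.

**Lemma 3.** *Suppose $n^{-2}\log B(n)\to0$, and let $\varepsilon>0$. There is $N$ with the following property. Take any $B$-broken timetable with all gaps at least $N$, and words $w^1,\dots,w^k$ of $X$ with lengths $\ell_1,\dots,\ell_k$. Then there is $z\in X$ with $\sigma^Pz=z$ and*
$$|z_{s_j+i}-w^j_i|\le\varepsilon\qquad(1\le j\le k,\ 0\le i<\ell_j).$$

*Proof.* Choose $m\ge1$ so that $\delta=2^{-m}\le\varepsilon/5$. Choose $N\ge m+m(m+1)2^m$ so large that
$$B(n)^{1/n^2}\le2^\delta\qquad\text{for all }n>N.\tag{1}$$
We modify each word $w=w^j$ in two steps, fill the gaps, and then verify (X2).

*Step 1: raise the ends.* If all letters of $w$ have modulus less than $\delta$, replace each of them by the blank letter $\delta$.

Otherwise let $i_0$ and $i_1$ be the first and last indices with $|w_i|\ge\delta$. Replace the letters before $i_0$ by the blank letter $|w_{i_0}|$, and those after $i_1$ by the blank letter $|w_{i_1}|$.

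Ratios of consecutive moduli lie in $[\frac12,2]$. So each replacement exchanges a letter of modulus less than $\delta$ for one of modulus less than $2\delta$, and every letter moves by at most $3\delta$. The first and last heights now lie in $[-m,0]$. Each step of the new word is either zero or an unchanged step of $w$, so the waiting rule holds within the word.

*Step 2: round down.* Keep the colours and replace each height $h$ by $\delta\lfloor h/\delta\rfloor-\delta$. Each modulus is multiplied by a factor in $[2^{-2\delta},2^{-\delta}]$, so each letter moves by at most $2\delta$.

Zero steps and steps of level at most $m$ are multiples of $\delta$, and are unchanged. A step of level greater than $m$ becomes $0$ or $\pm\delta$. Thus the waiting rule still holds within the word, and all nonzero steps have level at most $m$. The first and last heights lie in $\delta\mathbb Z\cap[-m-\delta,-\delta]$.

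Altogether each letter has moved by at most $5\delta\le\varepsilon$. Moreover:

> (∗) Each marked letter of the new word has the same colour as the original letter, and at most $2^{-\delta}$ times its modulus.

*Step 3: fill the gaps.* Place the modified words on the intervals $I_j$, repeating them with period $P$. Fill each gap with blank letters whose heights are determined as follows.

Starting from the last letter of a word, take $m$ zero steps. Then take steps $\pm\delta$, each followed by $m$ zero steps, moving monotonically to the first height of the next word. At most $m2^m$ nonzero steps are needed, so the choice of $N$ leaves enough room. Take zero steps for the rest of the gap.

All heights are nonpositive. We obtain a $P$-periodic point $z\in Y^{\mathbb Z}$ that satisfies (X1) and the required approximation.

*Step 4: verify (X2).* Let $R$ be an $n$-run of $z$. The gaps are blank, so $R\subset\bigcup_jI_j$. The colour word along $R$ has period $P$ and is cube-free, so $|R|<3P$. Hence $R$ meets at most $B(n)$ intervals.

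By (∗), each nonempty $R\cap I_j$ is, after translation, an $n$-run of the point of $X$ from which the corresponding word was taken. Applying (X2) to that point and using (∗) again gives
$$\min_{i\in R}|z_i|\le2^{-\delta}\,|R\cap I_j|^{-1/n^2}.\tag{2}$$

If $n\le N$, then $R$ cannot cross a gap. It lies in a single $I_j$, and (2) gives (X2).

If $n>N$, choose $j$ with $|R\cap I_j|\ge|R|/B(n)$. By (1) and (2),
$$\min_{i\in R}|z_i|\le2^{-\delta}B(n)^{1/n^2}|R|^{-1/n^2}\le|R|^{-1/n^2}.$$
Thus $z\in X$. ∎

### 2.5. Proof of Theorem A(1) and A(2)

Given $\varepsilon>0$, choose $r\ge1$ with $2^{-r}\le\varepsilon$. To a segment $(x^j,\ell_j)$ associate the word
$$w^j=x^j_{-r}\cdots x^j_{\ell_j+r-1}.$$
If $z$ approximates these words as in Lemma 3, with gaps $g_j$, then $\sigma^rz$ periodically $\varepsilon$-traces the segments with gaps $g_j+2r$.

Since $\log B_*(n)=O(n\log n)$, Lemma 3 applies to $B_*$. Let $N$ be the resulting constant, and choose the gaps for the words by Lemma 2(b). This proves (1), with the two gap values $N+2r$ and $N+2r+1$.

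For fixed $k$, Lemma 3 also applies to $B_k$. Together with Lemma 2(a), this proves (2). ∎

### 2.6. Entropy

Encode $e\in\Omega$ by a sequence over $\{+,-,*,0\}$. At a nonzero step write its sign. At the $m$ positions following a step of level $m$ write $*$. Elsewhere write $0$.

Fix $\ell,r\ge1$. For $x\in X\setminus\{0\}$ put $A(x)=\max_{0\le i<\ell}|x_i|$, and record:

- the colours of $x_0,\dots,x_{\ell-1}$;
- the code of $e(x)$ on $[0,\ell+r-1]$;
- the integer $\lfloor2^rA(x)\rfloor$.

There are at most $12^\ell4^r(2^r+1)$ records.

Suppose $x$ and $y$ have the same record, and $e_i(x)\ne e_i(y)$ for some $0\le i<\ell$. These two steps have the same sign and different levels. Since the codes agree, both strings of stars following $i$ reach position $\ell+r-1$. So both levels are at least $r$, and there is at most one such $i$.

It follows that $\log_2|x_i|-\log_2|y_i|$ varies by at most $2^{-r}$ over $0\le i<\ell$. The number $\log_2A(x)-\log_2A(y)$ lies between its extreme values. Hence the numbers $|x_i|/A(x)$ and $|y_i|/A(y)$, which lie in $(0,1]$, differ by at most $2^{-r}$. Since the colours agree and $|A(x)-A(y)|\le2^{-r}$, we obtain $|x_i-y_i|\le2^{1-r}$.

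Thus the words of $X$ of length $\ell$ are covered by $1+12^\ell4^r(2^r+1)$ sets of diameter at most $2^{1-r}$ in the maximum norm. Letting $\ell\to\infty$ and then $r\to\infty$ gives $h_{\rm top}(f)\le\log12$.

### 2.7. The space is the Lelek fan

The Cantor fan is the cone over the Cantor set. We use the theorem of Charatonik [9] and of Bula and Oversteegen [8]: a fan that embeds in the Cantor fan and has a dense set of endpoints is homeomorphic to the Lelek fan.

Map $X$ to the cone over the compact zero-dimensional space $\Omega\times Q^{\mathbb Z}$ as follows. Send $0$ to the vertex. Send $x\ne0$ to the point with base coordinate $(e(x),(x_i/|x_i|)_i)$ and radial coordinate $|x_0|$. This map is continuous and injective, so $X$ embeds in the Cantor fan.

Since $tX\subset X$ for $0\le t\le1$, the image is a union of radial arcs from the vertex. There are infinitely many, as the shifts of the points $x^j$ of §2.2 show. So $X$ is a fan, and the leg through $x\neq0$ consists of the nonnegative multiples of $x$ that lie in $X$.

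Because $f$ is mixing, the points with dense orbit are dense. The constant sequence $1$ belongs to $X$, so each such point $x$ has $\sup_i|x_i|=1$. Then $tx\notin X$ for $t>1$, and $x$ is an endpoint. This completes the proof of Theorem A. ∎

### 2.8. Proof of Corollary B

Take $\varepsilon>0$, nonempty compact sets $A_1,\dots,A_k\subset X$, and lengths $\ell_1,\dots,\ell_k$. Choose the gaps given by Theorem A(1) for these lengths. Let $C$ be the set of points that $\varepsilon$-trace $(x^1,\ell_1),\dots,(x^k,\ell_k)$ with these gaps for some $(x^1,\dots,x^k)\in\prod_jA_j$.

The set $C$ is compact. Since the gaps do not depend on the points, every tuple in $\prod_jA_j$ is traced by a point of $C$. So the Hausdorff distance between $f^{s_j+i}C$ and $f^iA_j$ is at most $\varepsilon$ for $0\le i<\ell_j$. Hence $2^f$ has the gluing orbit property.

If a compact set traces a list of singletons, then each of its points traces the corresponding points. Specification for $2^f$ would therefore imply specification for $f$. ∎

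## 3. Gluing and weak mixing

From now on $(X,f)$ is a general system. Write "$x\approx_\varepsilon y$ on $I$" if $d(f^ix,f^iy)\le\varepsilon$ for all integers $i\in I$.

Let $G_\varepsilon(x,y)$ be the set of $n\ge1$ for which some $z$ satisfies
$$z\approx_\varepsilon x\ \text{ on }(-\infty,0],\qquad f^nz\approx_\varepsilon y\ \text{ on }[0,\infty).$$
An *$\varepsilon$-bridge* is a triple $(U,V,r)$, with $U,V$ nonempty and open, such that $r\in G_\varepsilon(u,v)$ for all $u\in U$ and $v\in V$.

**Lemma 4.** *Suppose $f$ has the gluing orbit property, and let $\varepsilon>0$. There is $M_\varepsilon$ such that $G_\varepsilon(x,y)$ meets $[1,M_\varepsilon]$ for all $x,y$. Moreover, an $\varepsilon$-bridge exists.*

The first assertion is the gap-freezing argument of [17, §3.3], in the form used in [1].

*Proof.* For each $L$, let $z_L$ $\varepsilon$-trace $(f^{-L}x,L+1),(y,L+1)$ with a gap at most $M$. Along a subsequence the gap is a constant $g$ and $f^Lz_L$ converges. The limit shows that $g+1\in G_\varepsilon(x,y)$. Put $M_\varepsilon=M+1$.

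By compactness, each set $F_r=\{(x,y):r\in G_\varepsilon(x,y)\}$ is closed. The sets $F_1,\dots,F_{M_\varepsilon}$ cover $X\times X$, so one of them contains a nonempty open rectangle. ∎

**Proposition 5.** *Suppose $f$ is weakly mixing and has the gluing orbit property. For each $\gamma>0$ there is $N$ such that, for all $x,y\in X$ and $T\in\mathbb Z$, some $z$ satisfies*
$$z\approx_\gamma x\ \text{ on }(-\infty,T],\qquad z\approx_\gamma y\ \text{ on }[T+N,\infty).$$

*Proof.* It suffices to find one $N$ that belongs to $G_\gamma(x,y)$ for all $x,y$, since we can then apply this to the pair $(f^Tx,f^{T+N}y)$.

Put $\varepsilon=\gamma/3$ and make the following choices, in order.

1. Take an $\varepsilon$-bridge $(U_1,V_1,r_1)$. Choose points $u_1,v_1$ and $0<\delta<\varepsilon$ with $B(u_1,2\delta)\subset U_1$ and $B(v_1,2\delta)\subset V_1$.
2. Take a $\delta$-bridge $(U_2,V_2,r_2)$. Choose $u_2$ and $0<\eta<\delta$ with $B(u_2,2\eta)\subset U_2$.
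3. Choose $m_0>2M_\eta$ such that $V_2\cap f^{-m}B(u_1,\delta)\ne\emptyset$ for every $m\in[m_0-2M_\eta,m_0]$.

The last choice is possible because all finite Cartesian powers of a weakly mixing system are transitive [12, Proposition II.3]. Hence the hitting times between two nonempty open sets contain arbitrarily long intervals. Put $N=m_0+r_1+r_2$.

Now let $x,y\in X$. Apply Lemma 4 at precision $\eta$ to the pairs $(x,u_2)$ and $(v_1,y)$. We obtain $a,b\in[1,M_\eta]$ and points $z_1,z_2$ with
$$z_1\approx_\eta x\text{ on }(-\infty,0],\quad f^az_1\in U_2,\qquad z_2\in V_1,\quad f^bz_2\approx_\eta y\text{ on }[0,\infty).$$
Put $m=m_0-a-b$, and choose $w\in V_2$ with $f^mw\in B(u_1,\delta)$.

The $\delta$-bridge gives a point $p$ with
$$p\approx_\delta f^az_1\text{ on }(-\infty,0],\qquad f^{r_2}p\approx_\delta w\text{ on }[0,\infty).$$
In particular $f^{r_2+m}p\in U_1$. The $\varepsilon$-bridge then gives a point $q$ with
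$$q\approx_\varepsilon f^{r_2+m}p\text{ on }(-\infty,0],\qquad f^{r_1}q\approx_\varepsilon z_2\text{ on }[0,\infty).$$

Let $z=f^{-(a+r_2+m)}q$. On $(-\infty,0]$ we have
$$z\approx_\varepsilon f^{-a}p\approx_\delta z_1\approx_\eta x.$$
Since $N=a+r_2+m+r_1+b$, on $[0,\infty)$ we have
$$f^Nz=f^{r_1+b}q\approx_\varepsilon f^bz_2\approx_\eta y.$$
Thus $N\in G_\gamma(x,y)$. ∎

**Proof of Theorem C.** The property of $2$-specification implies mixing, and mixing implies weak mixing.

Assume weak mixing. Fix $\delta>0$ and take $N$ from Proposition 5 with $\gamma=\delta$. Given $k$ segments and gaps at least $N$, put $T_j=s_j+\ell_j-1$. These integers are strictly increasing, and $s_{j+1}\ge T_j+N$.

Starting with $z_1=x^1$, Proposition 5 successively gives points $z_2,\dots,z_k$ with
$$z_{j+1}\approx_\delta z_j\text{ on }(-\infty,T_j],\qquad z_{j+1}\approx_\delta f^{-s_{j+1}}x^{j+1}\text{ on }[s_{j+1},\infty).\tag{3}$$
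Then $z_k$ $k\delta$-traces the segments. Taking $\delta=\varepsilon/k$ proves $k$-specification. ∎

## 4. Continuum-wise expansive systems

Theorem A shows that the errors in (3) can accumulate. Continuum-wise expansiveness prevents this, even when no rate of contraction is available.

**Lemma 6.** *Let $f$ be continuum-wise expansive. For each $\varepsilon>0$ there is $\delta\in(0,\varepsilon]$ with the following property. Suppose $T_1<\dots<T_{k-1}$ are integers and $z_{j+1}\approx_\delta z_j$ on $(-\infty,T_j]$ for each $j<k$. Then*
$$z_m\approx_\varepsilon z_j\ \text{ on }(-\infty,T_j]\qquad(1\le j<m\le k).$$

*Proof.* Let $c$ be a constant of continuum-wise expansiveness. We may assume $4\varepsilon\le c$.

We first claim that there is an integer $L\ge1$ with the following property.

> (∗∗) If $C=\{y_0,\dots,y_q\}$ satisfies $d(y_t,y_{t+1})\le1/L$ for all $t<q$, and $\operatorname{diam}f^iC\le c$ for $|i|\le L$, then $\operatorname{diam}C\le\varepsilon/2$.

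Otherwise, take a counterexample $C_L$ for each $L$, and let $C$ be a Hausdorff limit of a subsequence. The set $C$ is connected, because the step sizes tend to zero. It has diameter at least $\varepsilon/2$, and all its iterates have diameter at most $c$. This is a contradiction.

Put $\delta=\min\{1,\varepsilon/2\}/L$. We prove the lemma by induction on $m$. Fix $j<m$ and $i\le T_j$.

If $m\le j+L$, then $d(f^iz_m,f^iz_j)\le L\delta\le\varepsilon/2$.

Suppose $m>j+L$. The induction hypothesis, together with one more step of size $\delta$ when $t=m$, gives
$$z_t\approx_{2\varepsilon}z_{j+L}\ \text{ on }(-\infty,T_{j+L}]\qquad(j+L\le t\le m).$$
Consider $C=\{f^iz_t:j+L\le t\le m\}$. Its consecutive points are at distance at most $\delta\le1/L$. Since $i+L\le T_j+L\le T_{j+L}$, we have $\operatorname{diam}f^{i'}C\le4\varepsilon\le c$ for $|i'|\le L$. By (∗∗), $\operatorname{diam}C\le\varepsilon/2$. Therefore
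$$d(f^iz_m,f^iz_j)\le\operatorname{diam}C+d(f^iz_{j+L},f^iz_j)\le\frac\varepsilon2+L\delta\le\varepsilon.\qquad∎$$

**Proof of Theorem D.** Specification implies gluing and mixing, which gives necessity in both parts.

(1) Given $\varepsilon$, take $\delta$ from Lemma 6 and construct $z_1,\dots,z_k$ as in (3). The required gap $N$ depends only on $\delta$. Each $z_j$ follows the $j$-th segment within $\delta$, and $z_k\approx_\varepsilon z_j$ on $(-\infty,T_j]$. So $z_k$ $2\varepsilon$-traces all the segments, whatever $k$ is.

(2) By (1), it suffices to prove that $f$ is mixing. Let $c>0$ be such that $p\approx_cq$ on $\mathbb Z$ implies $p=q$. Fix $x,y\in X$ and $0<\varepsilon\le c$.

Take $\delta$ from Lemma 6, a $\delta$-bridge $(U,V,r)$, and a ball $B(u,2\eta)\subset U$. By expansiveness and compactness, there is $L$ such that $p\approx_cq$ on $[-L,L]$ implies $d(p,q)<\eta$. Put
$$S=\{r+m:\ m\ge L,\ V\cap f^{-m}B(u,\eta)\ne\emptyset\}.$$
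By total transitivity, $S$ meets every residue class of every modulus. Hence $\gcd S=1$, and every sufficiently large integer is a sum of elements of $S$.

We claim that if $f^Tz\in U$ and $s\in S$, then there is $z'$ with
$$z'\approx_\delta z\text{ on }(-\infty,T],\qquad f^{T+s}z'\in U.\tag{4}$$
Write $s=r+m$ and choose $w\in V$ with $f^mw\in B(u,\eta)$. The bridge gives $z'$ with $z'\approx_\delta z$ on $(-\infty,T]$ and $f^{T+r}z'\approx_\delta w$ on $[0,\infty)$. Since $m\ge L$ and $\delta\le c$, we get $d(f^{T+s}z',f^mw)<\eta$. This proves (4).

By transitivity, choose $a,b\ge0$, a point $z_1\in B(x,\varepsilon)$ with $f^az_1\in U$, and a point $v\in V$ with $f^bv\in B(y,\varepsilon)$.

Let $t$ be any sufficiently large integer, and write it as a sum of elements of $S$. Starting from $z_1$ at time $a$, apply (4) once for each summand. Then, at time $a+t$, use the bridge once more to pass to the forward orbit of $v$. Call the resulting point $z$.

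The modifications occur at strictly increasing times, the first of which is $a\ge0$. Lemma 6 therefore gives $d(z,z_1)\le\varepsilon$. Hence
$$d(z,x)<2\varepsilon,\qquad d(f^{a+t+r+b}z,y)<2\varepsilon.$$
This holds for all large $t$, so $f$ is mixing. ∎

An irrational rotation shows that total transitivity cannot replace weak mixing in Theorem C.
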